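# Arithmetic circuits and for-MATLANG: a short simulation and the role of workspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geerts, Muñoz, Riveros and Vrgoč state that for-MATLANG computes the same polynomial-degree functions as uniform arithmetic circuits. We give a short proof of this equivalence, with no restriction on depth or degree, under one added hypothesis: the expression may use an auxiliary dimension of polynomial size. Without that hypothesis, the same proof simulates all uniform programs with $n^2$ registers.

We do not prove the statement in its original form, and we explain why. The original proof has a gap. For the grammar as printed, the statement is false. If negative constants are allowed, it implies that all of NL can be decided simultaneously in polynomial time and space $O(n^2\log n)$, which to our knowledge is open.

## 1. Background and results

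### The original statement

We refer throughout to the October 2020 version of [1]. Expressions of for-MATLANG are built from matrix variables using transposition, sum, product, multiplication by a $1\times1$ expression, the all-ones vector $\mathbf 1$, the operator $\mathrm{diag}$, and loops
$$\mathtt{for}\ v,X.\ F(v,X).$$
A loop starts with $X=0$, performs $X\leftarrow F(v,X)$ as $v$ runs through the canonical vectors $b_1,b_2,\dots$, and returns $X$. As in [1, §5], there are no pointwise functions. Inputs and outputs have dimensions in $\{1,n\}$, where $n$ is the value of a size symbol $\alpha$.

The printed grammar has no constants, but the proofs in [1] freely use scalars such as $-1$ and $1/2$. We write $\mathrm{ML}_K$ for the language with constants from $K\subseteq\mathbb R$.

Circuits in [1] have sum and product gates of unbounded fan-in, and constants $0,1$. A family is *uniform* if a logspace machine prints $\Phi_n$ from $1^n$.

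The main result of [1] says that expressions simulate uniform circuits of logarithmic depth (Theorem 5.1) and of polynomial degree (Corollary 5.2). With the converse (Theorem 5.3), this gives the equivalence (Corollary 5.4). Theorem 5.1 and both corollaries each contain the following claim.

> **(C)** For every uniform family $\Phi_n(x_1,\dots,x_n)$ of logarithmic depth and polynomial degree, some expression has value $\Phi_n(x)$ on every instance with input vector $x\in\mathbb R^n$.

### The known argument and its gap

The only argument for (C) that we know is the one in [1]. It encodes a multitape Turing machine head by head. It then implements a depth-first evaluation of the circuit, with two stacks packed into a matrix. Corollary 5.2 additionally invokes depth reduction [2, 3].

The evaluation is stopped after polynomially many steps, on the grounds that it traverses each wire twice. However, it keeps no record of finished gates, so it traverses every *path*. Consider $\lceil\log n\rceil$ layers of $n$ sum gates, with consecutive layers completely connected, below a single output gate. This circuit has polynomial size and degree one, but $n^{\Omega(\log n)}$ paths.

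### What is new

A *program* has read-only inputs, registers initialized to zero, and a list of instructions $R:=a+a'$ or $R:=a\cdot a'$. Each operand is a register, an input entry or a constant.

A family $(P_n)$ of programs is *uniform* if its constants come from a fixed finite set and $P_n$ can be printed from $1^n$ in polynomial time and space $O(n)$. This includes logspace generation. The family has *side* $s(n)\ge n$ if its registers form an $s(n)\times s(n)$ array whose top-left block holds the output.

**Theorem 1 (simulation).** Let $(P_n)$ be a uniform family of programs with rational constants and side $s(n)$. There is an $\mathrm{ML}_{\mathbb Q}$ expression, with one auxiliary size symbol $\beta$, that computes $P_n$ whenever $\beta$ has a value $m\ge s(n)$. If $s(n)=n$ for all large $n$, no auxiliary symbol is needed.

**Corollary 2.** Allow each circuit family a fixed finite set of rational constants.

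1. A function on matrices is computed by uniform circuits if and only if it is computed by an $\mathrm{ML}_{\mathbb Q}$ expression with an auxiliary dimension $m=p(n)\ge n$, for some $p\in\mathbb N[n]$.
2. No auxiliary dimension is needed for uniform single-output circuits of logarithmic depth with polynomially many paths.

Part 1 is the equivalence of [1], with workspace added and the degree restriction removed. Part 2 covers exactly the logarithmic-depth families on which the traversal in [1] takes polynomial time. These include logarithmic-depth formulas and logarithmic-depth circuits of bounded fan-in.

The next two theorems concern (C) itself.

**Theorem 3.** Claim (C) is false for $\mathrm{ML}_K$ whenever $K\subseteq\mathbb R_{\ge0}$. In particular, it is false for the printed grammar.

**Theorem 4.** If (C) holds for $\mathrm{ML}_{\mathbb R}$, then every language in NL has a deterministic algorithm running simultaneously in polynomial time and space $O(n^2\log n)$.

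The authors of [1] evidently intend subtraction to be available. Under that reading we neither prove nor refute (C).

**Credit.** Simulating linear-space machines in for-MATLANG is an idea from [1]. We reprove it using the local update rule familiar from the Cook–Levin theorem. Our main simplification is to let the machine supply one instruction at a time. The expression then needs no stacks, no separate head variables and no depth reduction.

Theorem 3 adapts the parse-tree method of Jerrum and Snir [4] and the pathwidth argument of Komarath, Pandey and Rahul [5] for monotone branching programs; see also [6]. We reduce the number of variables with polynomial designs in the style of Nisan and Wigderson [7]. Other monotone width lower bounds appear in [8, 9].

## 2. Proof of Theorem 1

We work in dimension $m$ unless stated otherwise. Bound variables are always chosen fresh.

### Three constructions

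**Entrywise polynomials.** We have $I=\mathrm{diag}(\mathbf 1)$, and the entrywise product of vectors $x,y$ is $\mathrm{diag}(x)y$. So any rational polynomial can be applied entrywise to a tuple of vectors. By interpolation, so can any function from a finite subset of $\mathbb Q^d$ to $\mathbb Q$.

**Iteration.** A loop with initial value $Z$ is expressed by
$$Z+\mathtt{for}\ v,Y.\ \big(F(v,Y+Z)-Z\big).$$
Nest $k$ such loops, each starting from the current state of the enclosing one. In the innermost body, compose $c$ updates by substitution. This performs $cm^k$ updates, indexed in lexicographic order by the loop vectors $v_1,\dots,v_k$ and a number $j\in\{1,\dots,c\}$.

**Shift.** Put
$$S=I-\mathtt{for}\ v,X.\ \big(X+v(v^\top-\mathbf 1^\top X)\big).$$
With $b_0=0$, round $i$ writes $b_i^\top-b_{i-1}^\top$ into row $i$, because the earlier rows sum to $b_{i-1}^\top$. Hence
$$(Sx)_i=x_{i-1},\qquad (S^\top x)_i=x_{i+1},$$
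where $x_0=x_{m+1}=0$. Also $b_1=\mathbf 1-S\mathbf 1$.

### Machines

**Lemma 5.** Let $\Sigma\subset\mathbb Q$ be finite. Let $g:\Sigma^+\to\Sigma^+$ preserve length and be computable simultaneously in polynomial time and linear space. Then one expression maps $x$ to $g(x)$, for all $m\ge 1$ and all $x\in\Sigma^m$.

*Proof.* Using several tracks and a larger alphabet, we can compute $g$ on a one-tape machine that never leaves its $m$ input cells. The first and last cells carry marks, and the head starts on the first. Within $cm^k$ steps the machine reaches a stationary configuration with $g(x)$ on its tape.

Encode each cell's symbol, together with the state if the head is there, by a positive integer. A configuration is then a vector $y$. The initial configuration is an entrywise function of $(x,S\mathbf 1,S^\top\mathbf 1)$. The next content of a cell depends only on that cell and its neighbours, so one step is
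$$y\leftarrow \pi(Sy,\ y,\ S^\top y)$$
for a fixed entrywise polynomial $\pi$. Iterate $cm^k$ times and decode entrywise. ∎

### Programs

**Inputs and output.** With $v$ of dimension $n$, the expression
$$E=\mathtt{for}\ v,Y.\ \big(S_\beta YS_\alpha^\top+b_1^\beta(b_1^\alpha)^\top\big)$$
gives the $m\times n$ matrix $\sum_{i\le n}b_i^\beta(b_i^\alpha)^\top$. Here $\alpha,\beta$ indicate dimensions. Multiplying by $E$, $b_1$ and their transposes, we can pad each input to an $m\times m$ matrix and extract the output block.

**One instruction.** Keep the registers in an $m\times m$ matrix $X$. Let $M_1,\dots,M_\ell$ be $X$, $I$ and the padded inputs. Every operand has the form
$$\sum_{i=1}^{\ell}p_i^\top M_i\,q_i,$$
where one pair $(p_i,q_i)$ selects an entry and the other pairs are zero. For a constant $\kappa$, use $(\kappa b_1)^\top Ib_1$.

Let $a,a'$ be the operands, written in this form. Let the canonical vectors $p,q$ select the target register. Let $\theta=\mathbf 1^\top z$, where $z=b_1$ for a product and $z=0$ for a sum. The instruction is the update
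$$X\leftarrow X+\big(\theta aa'+(1-\theta)(a+a')-p^\top Xq\big)\,pq^\top. \tag{1}$$
Thus an instruction is described by a fixed number of vectors over a fixed finite alphabet. Taking them all to be zero leaves $X$ unchanged.

**All instructions.** Choose $c,k$ so that $P_n$ has at most $cn^k\le cm^k$ instructions. Perform (1) a total of $cm^k$ times, starting from $X=0$. At step $(v_1,\dots,v_k,j)$, the vector
$$x=E\mathbf 1+2v_1+4v_2+\dots+2^kv_k$$
is a word over a fixed alphabet that encodes $n$ and $v_1,\dots,v_k$.

For each fixed $j$, every vector describing the current instruction is computable from $x$ in time polynomial in $m$ and space $O(m)$. To compute it, run the generator of $P_n$, count the instructions it prints, and retain only the required one. Return zero if $x$ is malformed, the instruction does not exist, or an address exceeds $m$.

Lemma 5 gives expressions for these vectors. Substituting them into (1) proves the first assertion.

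**Removing $\beta$.** Suppose $s(n)=n$ for $n\ge n_0$. Replacing $\beta$ by $\alpha$ gives an expression $e$ that is correct for $n\ge n_0$. For each $j<n_0$, write the fixed polynomial map computed by $P_j$ as an expression $e_j$, using $b_i=S^{i-1}b_1$ to address entries. The scalar $\delta_j=\mathbf 1^\top S^{j-1}b_1$ is $1$ if $n\ge j$ and $0$ otherwise. Therefore
$$\delta_{n_0}e+\sum_{1\le j<n_0}(\delta_j-\delta_{j+1})e_j$$
is correct for all $n$. ∎

## 3. The converse and Corollary 2

**Lemma 6.** Fix an expression whose dimensions are $1$, $n$ and $m=p(n)\ge n$, where $p\in\mathbb N[n]$. It is computed by logspace-generated programs of polynomial length with $O(m^2)$ registers. Their constants are $0$, $1$ and those of the expression.

*Proof.* Give every subexpression and bound variable its own block of $m^2$ registers, and add a scratch register. Each operation other than a loop takes $O(m^3)$ instructions.

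For a loop, first clear $X$. Then, for each canonical vector, write it into $v$, run the body, and copy the result into $X$. The nesting depth is fixed. So the length is polynomial, and the generator needs only a fixed number of counters. ∎

*Proof of Corollary 2.* (1) Given an expression, take the program from Lemma 6 and make each instruction a gate. Wire each register operand to the last earlier instruction that wrote the register, or to $0$ if there is none. This instruction can be found in logspace by rerunning the generator.

Conversely, let $\Phi_n$ have $G$ gates. Give each gate a register. Sweep through the list of gates $G$ times, loading each input gate and recomputing each other gate from its children in a separate accumulator. After $d$ sweeps, all gates of height less than $d$ are correct and remain so. Finally, copy the outputs to the top-left block. This is a uniform program of side $n+G$, so Theorem 1 applies.

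(2) Evaluate depth first, with one accumulator per level. The program has polynomial length and $O(\log n)$ registers, so side $n$ suffices for large $n$. Its generator stores the current path in $O(\log^2 n)$ bits and reruns the circuit's generator for each look-up. Apply the second assertion of Theorem 1. ∎

An expression witnessing (C) must work on every instance with the given input vector. We may therefore set all its other size symbols to $1$ and all its other free variables to zero. Lemma 6 with $m=n$ then gives the following.

> **(R)** If (C) holds for $\mathrm{ML}_K$, every family in (C) has logspace-generated programs of polynomial length with $O(n^2)$ registers and constants from a fixed finite subset of $K\cup\{0,1\}$.

## 4. Proof of Theorem 3

Call a program *monotone* if its constants are nonnegative. We construct a family as in (C) whose monotone programs with $O(n^2)$ registers have length $n^{\Omega(\log n)}$.

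### The polynomial

Take the complete ternary tree of height $h\ge1$, with vertex set $V$. A *label* is a polynomial of degree at most two with coefficients in $\{0,\dots,q-1\}$. There are $N=q^3$ labels.

For an edge $e=uw$, with $u$ the parent, and labels $a,b$, put
$$\mu_e(a,b)=\prod_{j=1}^{16}x_{e,\,j,\,a(j)+j^3b(j)}.$$
Define
$$f=\sum_{\lambda}\ \prod_{e=uw}\mu_e(\lambda_u,\lambda_w),$$
where $\lambda$ ranges over all labellings of $V$. The third index of a variable is less than $16^6q$, so there are $O(|V|q)$ variables.

Call $(e,j)$ a *position* of $e$. Each monomial of $f$ has exactly one variable at each position. A polynomial of degree at most five is determined by six values, so:

> **(∗)** In a monomial of $f$, the variables at any six positions of an edge determine the labels of both its ends.

In particular, labellings correspond bijectively to monomials.

**Lemma 7.** If a monotone program with $r$ registers and $T$ instructions computes $f$, then
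$$T\ge\left(\frac{N}{r|V|}\right)^{h+1}.$$

*Proof.* View the program as a circuit, as in Section 3. Form a *parse tree* by starting at the output and recursively keeping both operands of a product and one operand of a sum, duplicating shared gates. Discard trees with a zero leaf. There is no cancellation, so the monomials of parse trees are exactly those of $f$. Each parse tree therefore has a labelling.

The *time* of an internal node is the number of its instruction. A node *contains* the positions of the variables below it. It *fixes* $u\in V$ if it contains at least six positions of some edge at $u$ and omits at least six positions of some edge at $u$. The two edges may coincide.

*Step 1: if two parse trees use the same instruction, and its node in the first tree fixes $u$, then their labellings agree at $u$.*

Write their monomials as $yz$ and $y'z'$, where $y,y'$ are the parts below the two nodes. Exchanging subtrees shows that $yz'$ is a monomial of $f$. Hence $z'$ occupies exactly the positions that $y$ omits. By (∗), the label of $u$ in $yz'$ is determined by $y$, and also by $z'$. It therefore equals the label of $u$ in both trees.

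*Step 2: in every parse tree, $h+1$ vertices are fixed by nodes held in registers at the same time.*

Call an internal node *live at $t$* if its time is at most $t$ and it is either the root or has a parent of time greater than $t$. Its instruction is then the last one up to time $t$ to write its register. So $t$ and the register determine the instruction.

For each edge $e$, choose a node $\nu_e$ of least time $\tau_e$ containing at least six positions of $e$. Each of its two children contains at most five. So $\nu_e$ contains at most ten of the sixteen, and it fixes both ends of $e$.

Let $J_u$ be the smallest integer interval containing $\tau_e$ for all edges $e$ at $u$. For every $t\in J_u$, some node live at $t$ fixes $u$:

- If $t=\tau_e$ for an edge $e$ at $u$, take $\nu_e$.
- Otherwise $\tau_e<t<\tau_{e'}$ for two edges $e,e'$ at $u$. Take the node live at $t$ on the path from $\nu_e$ to the root. It contains at least six positions of $e$ and at most five of $e'$.

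The intervals of adjacent vertices intersect. We claim that each complete subtree of height $d$ has $d+1$ vertices whose intervals share a point. This is clear for $d=0$.

For $d>0$, induction gives points $t_1\le t_2\le t_3$, each lying in $d$ intervals from its own child subtree. The root together with the first and third subtrees is connected. The union of their intervals is therefore an interval. It contains $t_1$ and $t_3$, hence also $t_2$. Thus $t_2$ lies in one more interval, which proves the claim. Taking $d=h$ completes Step 2.

*Step 3: counting.*

For each labelling, choose a parse tree. Record the time from Step 2, the $h+1$ distinct vertices, and the registers of the live nodes that fix them. There are at most $T(r|V|)^{h+1}$ possible records.

By Step 1, labellings with the same record agree on the $h+1$ recorded vertices. Hence
$$N^{|V|}\le T(r|V|)^{h+1}N^{|V|-h-1}.\qquad ∎$$

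### The circuit family

Set $q=\lfloor n^{3/4}\rfloor$ and $h=\lfloor\frac15\log_3n\rfloor$. Then $|V|=O(n^{1/5})$, and $f$ has $O(n^{19/20})$ variables. For large $n$, regard it as a polynomial in $x_1,\dots,x_n$. For the finitely many remaining $n$, use any circuit.

Compute $f$ by setting $g_{u,a}=1$ at the leaves and
$$g_{u,a}=\prod_{w\text{ child of }u}\ \sum_b\mu_{uw}(a,b)\,g_{w,b},\qquad f=\sum_a g_{\mathrm{root},a}.$$
This circuit has size $O(|V|N^2)$, depth $O(h)$ and degree $O(|V|)$. Its gates and wires are specified by elementary arithmetic on $O(\log n)$-bit numbers, so it is uniform. It thus satisfies the hypotheses of (C).

For $r=O(n^2)$ we have
$$\frac{N}{r|V|}=\Omega\big(n^{9/4-2-1/5}\big)=\Omega\big(n^{1/20}\big).$$
Lemma 7 gives $T=n^{\Omega(\log n)}$. By (R), claim (C) fails for every $K\subseteq\mathbb R_{\ge0}$. ∎

This also rules out repairing [1] by a better traversal. Any scheme that stores, discards and recomputes gate values in an input-independent order is a monotone program. That remains so even if subtraction is used to work out the order.

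## 5. Proof of Theorem 4

Let $A\in\mathrm{NL}$. Take a machine for $A$ with a unique accepting configuration, which loops. On inputs $x\in\{0,1\}^n$, the adjacency matrix of its configuration graph has polynomial dimension and entries $0$, $1$, $x_i$ or $1-x_i$.

Replace $1-x_i$ by a new variable $x_{n+i}$. Square the matrix $O(\log n)$ times, until the exponent exceeds its dimension, and take the (start, accept) entry. This gives uniform circuits $\Phi_{2n}$ of logarithmic depth and polynomial degree. Use trivial circuits at odd indices. The integer
$$w(x)=\Phi_{2n}(x,\mathbf 1-x)$$
has polynomially many bits and is nonzero exactly when $x\in A$.

By (R), $w(x)$ is computed by logspace-generated programs of polynomial length with $O(n^2)$ registers and fixed real constants $c_1,\dots,c_k$.

We first remove the real constants. By the weak Nullstellensatz, the quotient of the finitely generated algebra $\mathbb Q[c_1,\dots,c_k]$ by a maximal ideal is a field of finite degree $d$ over $\mathbb Q$. This field acts on itself by multiplication, which gives a unital $\mathbb Q$-algebra homomorphism
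$$\varphi:\mathbb Q[c_1,\dots,c_k]\to\mathbb Q^{d\times d}.$$
Running the program on the images under $\varphi$ of its constants and inputs produces $w(x)I$.

Let $D$ be a common denominator of the entries of all the $\varphi(c_i)$. Choose a polynomial $\ell=\ell(n)$ with $Dw(x)\le2^\ell$. Run the matrix-valued program modulo each of the first $\ell+1$ primes, skipping those that divide $D$. Accept if some result is nonzero.

If $w(x)=0$, all results are zero. Otherwise $Dw(x)$ has at most $\ell$ prime factors, so some result is nonzero. The primes are polynomially bounded, so each register takes $O(\log n)$ bits. Instructions are generated as needed. The algorithm therefore uses polynomial time and space $O(n^2\log n)$. ∎

**What remains open.** The best space bound we know for polynomial-time reachability in $M$-vertex directed graphs is $M/2^{\Theta(\sqrt{\log M})}$ [10]; see [11] for a recent account. Configuration graphs of NL machines have $n^k$ vertices for arbitrarily large $k$, so this gives no fixed polynomial space bound for NL. A proof of (C) with negative constants would give one.

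In the other direction, Corollary 2(2) shows that a refutation of (C) with negative constants would separate uniform polynomial-degree circuits from uniform logarithmic-depth formulas over $\mathbb Q$. To our knowledge, that is also open.
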